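# Variable Order Fractional Fokker–Planck Equations with Rough, Time-Dependent Order, and Sharp Rates for Continuous Time Random Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Continuous Time Random Walks (CTRWs) on $\mathbb R^d$ whose anomalous exponent $\beta(x,t)\le\beta^*<1$ is only measurable in space. The exponent, drift and diffusivity may all change in time. Existing limit theorems for variable order walks require a differentiable exponent and give no rate.

In this article we show that the variable order fractional Fokker–Planck equation (VOFFPE) has a unique solution, even among signed measures, and that the walks converge to a process with these marginals. The marginals converge in total variation. At $c$ steps per unit auxiliary time, the error is of order $1/c$ for Mittag-Leffler waiting times. For Pareto waiting times it is of order $c^{-\min(1,\,1/\beta^*-1)}$, with a factor $\log c$ if $\beta$ depends on time. Both exponents are sharp.

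## 1 Introduction

The tail exponent of a CTRW's waiting times measures how strongly a medium traps particles. In composite media it varies in space and jumps across interfaces [3, 13]. The continuum model, which goes back to [2], is the VOFFPE

$$\partial_tP=L_t^*\big[{}_0D_t^{1-\beta(y)}P\big],\tag{1.1}$$

where $L_t^*$ is a Fokker–Planck operator. Three lines of work are closest to ours.

- **Limit theorems.** Straka [1] derives (1.1) from CTRWs on the line, with space- and time-dependent drift and diffusivity. His exponent is continuously differentiable and independent of time. Kolokoltsov [5] allows an exponent $\beta(x,t)$ of class $C^4$, with a time-independent spatial generator, and proves weak convergence of marginals. See [11] for the backward equation.
- **Rough exponents.** Solvability on bounded domains, with time-independent coefficients, is studied in [9, 10]. Lattice walks are used in [12, 13]. Han and McLean [13] simulate discontinuous exponents, and their derivation assumes that the lattice densities converge.
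- **Rates.** For constant order, density errors are estimated in [8]. For walks with heavy-tailed waiting times, [6, 7] bound the error on smooth test functions by $O(c^{-\chi(\beta)})$ with some $\chi(\beta)<1$.

The limit theorems therefore exclude interfaces, and the error bounds exclude variable order. We address both gaps. For any exponent that is measurable in space and $C^1$ in time, we prove:

- uniqueness of the limit process, and a functional limit theorem;
- existence and uniqueness for the VOFFPE;
- total variation rates, with lower bounds.

This also removes the semi-Markov assumption of [1], since waiting times may depend on the current time. In exchange, our drift and diffusivity are smooth and the diffusivity is non-degenerate.

Section 2 introduces the walks and their limit. Section 3 states the main result. Section 4 gives lower bounds and the consequences for Monte Carlo methods. Proofs are in the Appendix.

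## 2 The space-time setting

### 2.1 CTRWs as Markov chains

We assume the following throughout.

**(A1)** The symmetric matrix $a(x,t)$ and the vector $b(x,t)$ are smooth on $\mathbb R^d\times\mathbb R$ and bounded with all derivatives. The matrix $a$ is uniformly positive definite.

**(A2)** The function $\beta:\mathbb R^d\times[0,\infty)\to[\beta_*,\beta^*]\subset(0,1)$ is Borel, and $C^1$ in $t$ with $\partial_t\beta$ bounded.

Put $L_t=\frac12a(\cdot,t):\nabla^2+b(\cdot,t)\cdot\nabla$. Fix a probability measure $\mu$ and a large scale parameter $c$. Start from $t_0=0$ and $x_0\sim\mu$.

Given $(x_k,t_k)=(x,s)$, the waiting time $t_{k+1}-t_k$ has density $\psi^c(\cdot|x,s)$. The new position $x_{k+1}$ is then Gaussian with mean $x+b(x,t_{k+1})/c$ and covariance $a(x,t_{k+1})/c$, as in [1, Example 2.3]. The CTRW is $X^c_t=x_k$ for $t_k\le t<t_{k+1}$, and $P^c_t$ is its law.

### 2.2 Waiting times

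Write $\bar\psi^c$ for the tail of $\psi^c$ and $\hat\psi^c$ for its Laplace transform. With $\beta=\beta(x,s)$, set

$$\Phi_s=\lambda^\beta,\qquad \Phi^c_s=c(1-\hat\psi^c),\qquad \Delta_s=\Phi^c_s/\Phi_s-1 .$$

For $F$ holomorphic on $\operatorname{Re}\lambda>1/4$, we write $F\in[m]$ if

$$\|\partial_\lambda^jF(\lambda)\|\le C\,m(\lambda)|\lambda|^{-j},\qquad j=0,1,2,$$

uniformly in positions, times and large $c$. Note that $[m_1][m_2]\subset[m_1m_2]$. The letters $C$ and $\kappa$ denote positive constants.

Let $1/c\le\varepsilon_c\to0$ and $m_c=\min(1,\varepsilon_c|\lambda|^{\beta^*})$. The waiting times have *accuracy* $\varepsilon_c$ if $\Delta_s$ is $C^1$ in $s$ and, uniformly:

**(W1)** $c\,\bar\psi^c(w|x,s)\asymp\min(c,w^{-\beta})$ for $w>0$.

**(W2)** $c(1-|\hat\psi^c|)\ge\kappa\min(c,|\lambda|^\beta)$ and $\Phi^c\in[\min(c,|\lambda|^\beta)]$.

**(W3)** $\Delta\in[m_c]$ and $\partial_s\Delta\in[m_c\log(e+|\lambda|)]$.

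**Example 2.1.** Let $\tau=(c\,\Gamma(1-\beta))^{-1/\beta}$ and $\gamma=\min(1,1/\beta^*-1)$.

| Law | $\bar\psi^c(w)$ | Exponent | $\varepsilon_c$ |
|---|---|---|---|
| Mittag-Leffler | $E_\beta(-cw^\beta)$ | $\beta(x,t)$ | $c^{-1}$ |
| Pareto | $(1+w/\tau)^{-\beta}$ | $\beta(x,t)$ | $c^{-\gamma}\log c$ |
| Pareto | $(1+w/\tau)^{-\beta}$ | $\beta(x)$ | $c^{-\gamma}$ |
| Cut-off Pareto | $\min(1,(w/\tau)^{-\beta})$ | $\beta(x)$ | $c^{-\gamma}$ |

The first three rows satisfy (W1)–(W3); see A.7. The last is the law of [1, Example 2.3] without tempering or temporal drift. It violates the bounds on second derivatives, but A.8 shows that all our theorems hold for it as well.

### 2.3 Limit theorem

Let $\nu(w|x,s)=\beta w^{-1-\beta}/\Gamma(1-\beta)$. For $f\in C_c^\infty(\mathbb R^d\times\mathbb R)$, define

$$\mathcal Af(x,s)=L_sf(x,s)+\int_0^\infty[f(x,s+w)-f(x,s)]\,\nu(w|x,s)\,dw .$$

This function is in general discontinuous, so the Feller arguments of [1, 5] do not apply.

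**Theorem 2.2.** *The martingale problem for $\mathcal A$ on $\mathbb R^d\times[0,\infty)$, with initial law $\mu\otimes\delta_0$, has a càdlàg solution $(Y,Z)$, unique in law. The process $Y$ is continuous, and $Z$ is strictly increasing and unbounded. For waiting times of any accuracy, $X^c$ converges weakly in the Skorokhod $J_1$ topology to*

$$X_t=Y_{E(t)},\qquad E(t)=\inf\{u:Z_u>t\}.$$

## 3 Fokker–Planck equations with memory

When the order depends on time, the forward equation is the system (cf. [4])

$$\partial_tP=L_t^*U+\mu\otimes\delta_0,\qquad P_t(dy)=\int_{[0,t]}\frac{(t-s)^{-\beta(y,s)}}{\Gamma(1-\beta(y,s))}\,U(dy,ds).\tag{3.1}$$

We do not assume that $U$ is a measure. Write $U=\partial_tN$, let $\|\cdot\|$ be the total variation norm, and let a dot denote a time derivative.

A *solution* is a pair $(P_t,N_t)$ of measurable families of signed measures that vanish for $t<0$ and whose norms grow at most exponentially. The first equation must hold in distributions. The second must hold in the form obtained by Laplace transformation and integration by parts:

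$$\hat P(\lambda)=\int_0^\infty e^{-\lambda s}\big(\Phi_s-\lambda^{-1}\dot\Phi_s\big)N_s\,ds\qquad\text{for large }\operatorname{Re}\lambda.\tag{3.2}$$

If $\beta=\beta(y)$, then (3.2) says that $U={}_0D_t^{1-\beta(y)}P$, and (3.1) is exactly (1.1).

**Theorem 3.1.** *System (3.1) has exactly one solution, up to a null set of times. It has a version in which $P_t$ is the law of $X_t$, and this law has a density for every $t>0$. For waiting times of accuracy $\varepsilon_c$, every $T$ and all large $c$,*

$$\|P^c_t-P_t\|\le C_T\,\varepsilon_c\,t^{-\beta^*},\qquad 0<t\le T.\tag{3.3}$$

*The constant does not depend on $\mu$. For the laws of Example 2.1, it depends on $\beta$ only through $\beta_*$, $\beta^*$ and $\sup|\partial_t\beta|$.*

The proof rewrites both the walk and the equation in terms of bounded resolvent kernels, so $\beta$ is never differentiated in space. We then freeze the coefficients in time. This is Levi's classical device; see [14] for its use in subdiffusion. The resulting error kernel is too singular to integrate against $ds$. We instead integrate it against the renewal measure of the walk, where conservation of probability controls it.

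**Remark 3.2.** Some non-degeneracy is necessary. Take $d=1$, $a=0$, $b=1$, $x_0=0$ and integer $c$. The walk then visits only rational points, so changing $\beta$ on a null set changes its limit.

## 4 Accuracy of Monte Carlo approximations

**Theorem 4.1.** *Let $\mu=\delta_{x_0}$.*

*(i) For waiting times of any accuracy,*
$$\|P^c_t-P_t\|\ge\kappa\min(1,c^{-1}t^{-\beta(x_0,0)}).$$

*(ii) Let $a,b,\beta$ be independent of time, use either Pareto law, and put*
$$\mathcal E(c)=\int_0^\infty e^{-t}\|P^c_t-P_t\|\,dt.$$
*If $\beta=\beta^*$ on a set of positive measure, then $\mathcal E(c)\asymp c^{-\gamma}$. If $a=I$, $b=0$ and $\beta^*=\operatorname{ess\,sup}\beta$, then $\mathcal E(c)=c^{-\gamma+o(1)}$.*

Mittag-Leffler waiting times thus attain the best possible order in $c$. When $\beta(x_0,0)=\beta^*$, they also attain the best order in $t$. The Pareto exponent $1/\beta-1$ appears in [5] as an upper bound for the error of the waiting time generator. Part (ii) shows that it governs the walk itself once $\beta^*>1/2$.

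A trajectory has $O(c)$ steps on average up to a fixed time. For any bounded measurable observable, a root mean square error $\delta$ can therefore be reached with $O(\delta^{-3})$ Mittag-Leffler steps in total. In the interface example of [1], where $\beta^*=3/4$, the Pareto bound is $c^{-1/3}$, which corresponds to $O(\delta^{-5})$ steps.

## 5 Conclusion

The correspondence between CTRWs and the VOFFPE needs neither spatial regularity of the order nor time-homogeneous waiting times. Spatial roughness does not affect the rate of convergence, whereas the choice of waiting time law does.

We have not treated tempered waiting times, non-Gaussian jumps, or rough drift and diffusivity. We do not know whether the factor $\log c$ in Example 2.1 is needed.

## References

1. P. Straka, Variable order fractional Fokker–Planck equations derived from continuous time random walks, arXiv:1712.06767.
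2. A. Chechkin, R. Gorenflo, I. Sokolov, Fractional diffusion in inhomogeneous media, J. Phys. A 38 (2005).
3. N. Korabel, E. Barkai, Paradoxes of subdiffusive infiltration in disordered systems, Phys. Rev. Lett. 104 (2010).
4. B. Baeumer, P. Straka, Fokker–Planck and Kolmogorov backward equations for continuous time random walk scaling limits, Proc. AMS 145 (2017).
5. V. Kolokoltsov, CTRW approximations for fractional equations with variable order, arXiv:2203.04897.
6. V. Kolokoltsov, The rates of convergence for functional limit theorems with stable subordinators and for CTRW approximations to fractional evolutions, Fractal Fract. 7 (2023).
7. A. Sidorenko, V. Kolokoltsov, Convergence rates of continuous-time random walks to time-fractional diffusions with unbounded coefficients, arXiv:2605.31471.
8. M. Kelbert, V. Konakov, S. Menozzi, Weak error for continuous time Markov chains related to fractional in time P(I)DEs, arXiv:1505.04610.
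9. Y. Kian, E. Soccorsi, M. Yamamoto, On time-fractional diffusion equations with space-dependent variable order, arXiv:1701.04046.
10. A. Hulianytskyi, Weak solvability of the variable-order subdiffusion equation, Fract. Calc. Appl. Anal. 23 (2020).
11. M. Savov, B. Toaldo, Semi-Markov processes, integro-differential equations and anomalous diffusion-aggregation, arXiv:1807.07060.
12. C. Angstmann, D. Han, B. Henry, B. Huang, Z. Xu, The global diffusion limit for the space dependent variable-order time-fractional diffusion equation, Proc. R. Soc. A 482 (2026).
13. D. Han, W. McLean, Monte Carlo and mixed finite element schemes for heterogeneous subdiffusion, arXiv:2612.23647.
14. B. Jin, B. Li, Z. Zhou, Subdiffusion with a time-dependent coefficient: analysis and numerical solution, arXiv:1809.07583.
15. E. Gobet, C. Labart, Sharp estimates for the convergence of the density of the Euler scheme in small time, Electron. Commun. Probab. 13 (2008).
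16. L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.
17. S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
18. P. Straka, B. Henry, Lagging and leading coupled continuous time random walks, renewal times and their joint limits, Stochastic Process. Appl. 121 (2011).
19. T. Simon, Comparing Fréchet and positive stable laws, Electron. J. Probab. 19 (2014).

## Appendix

Kernels act on complex measures from the left, and functions of position act by multiplication. Integrals of measures are taken setwise. Fix $\eta>0$ with $\alpha:=\beta^*+\eta<1$. In A.4 and A.5, constants may depend on a horizon $T$.

### A.1 Laplace inversion

The following estimate is standard.

**Lemma A.1.** *Let $F\in[|\lambda|^\rho]$ with $|\rho|<1$. On $t>0$, its inverse Laplace transform is continuous and*

$$\|\mathcal L^{-1}[F](t)\|\le Ce^{t/2}t^{-1-\rho},$$

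*locally uniformly in $\rho$. If $\rho<0$, no bound on $F''$ is needed, and $F$ is the Laplace transform of this function. If $\rho>0$, the function is the derivative of $\mathcal L^{-1}[F/\lambda]$.*

*Proof.* Use $\mathcal L^{-1}[F](t)=\frac{(-t)^{-j}}{2\pi i}\int e^{\lambda t}F^{(j)}(\lambda)\,d\lambda$ along $\operatorname{Re}\lambda=\frac12+\frac1t$. Take $j=2$, or $j=1$ if $\rho<0$. In the latter case the function is locally integrable. Its transform has the same derivative as $F$, and both vanish at $+\infty$. ∎

### A.2 The resolvent of the jump chain

Let $K_t$ be the Gaussian jump kernel at time $t$. Define the Markov kernels

$$J_t=(c-(c-1)K_t)^{-1}=c^{-1}\sum_{n\ge0}(1-c^{-1})^nK_t^n,\qquad G^c_t=K_tJ_t .$$

Then $J_t=G^c_t+(I-G^c_t)/c$. Let $G_t$ be the resolvent kernel $(1-L_t)^{-1}$ of the diffusion with coefficients frozen at $t$. Part (i) below is a resolvent counterpart of density estimates for the Euler scheme such as [15].

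**Lemma A.2.** *(i) The kernels $G_t$ and $G^c_t$ are $C^1$ in norm with bounded derivatives, and*

$$\|G^c_t-G_t\|+\|\dot G^c_t-\dot G_t\|\le C/c.$$

*The kernels $G_t$ and $\dot G_t$ have densities. On functions, $G_t$ preserves the Schwartz space and is smooth in $t$.*

*(ii) For all $s,t$ and $\Lambda\ge1/4$, one can write $\dot G_s=G_tA+A'$ with $\|A\|\le C\Lambda^\eta$ and $\|A'\|\le C/\Lambda$.*

*Proof.* In this proof operators act on functions. Let $S^k$ be the class of symbols with $|\partial_\xi^i\partial_x^j\partial_t^lp|\le C\langle\xi\rangle^{k-|i|}$, uniformly in $c$. We use three standard facts.

- If $p\in S^k$ and $m\in S^l$, the composed symbol satisfies $p\#m\in S^{k+l}$ and $p\#m-pm\in S^{k+l-1}$, with continuous dependence on $p,m$ [16, Theorem 18.1.8].
- Elliptic symbols have two-sided parametrices modulo $S^{-\infty}$ [16, Theorem 18.1.9].
- Suppose $|\partial_\xi^im|\le h_n2^{-n|i|}$ for $\langle\xi\rangle\asymp2^n$ and $|i|\le d+1$. Dyadic decomposition shows that $\operatorname{Op}(m)$ has a density with $L^1$ norm at most $C\sum h_n$. In particular, operators of negative order are bounded kernels.

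*Step 1: the symbol of $G$.* Put $q=\frac12\xi\cdot a\xi-ib\cdot\xi$ and $p=1+q$, so that $1-L=\operatorname{Op}(p)$. Choose a parametrix $E$ with $(1-L)E=I-R_1$ and $E(1-L)=I-R_2$. Then

$$G=E+ER_1+R_2GR_1 .$$

By the moment bounds for the diffusion, $G$ preserves decay of order $\langle x-y\rangle^{-n}$, uniformly in $y$. Hence $R_2GR_1$ has a smooth kernel that decays rapidly off the diagonal, so it has order $-\infty$. The identity $G_t-G_s=G_t(L_t-L_s)G_s$ supplies the time derivatives. Thus $G=\operatorname{Op}(g)$ with $g\in S^{-2}$ and $g-1/p\in S^{-3}$.

*Step 2: comparison with $J$.* Put $z=q/c-\log(1-1/c)$. Then $J^{-1}=\operatorname{Op}(p_c)$ with $p_c=c(1-e^{-z})$. The values of $z$ lie in a closed subsector of the right half-plane, and $|z|\asymp\langle\xi\rangle^2/c$.

Let $\mathcal B^k=S^{k+2}\cap cS^k$. The chain rule gives

$$p_c\in\mathcal B^0,\qquad |p_c|\ge\kappa\min(\langle\xi\rangle^2,c),\qquad c(p-p_c)=c^2(z-1+e^{-z})+O(1)\in\mathcal B^2,$$

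where the $O(1)$ term is a constant. Division by $p_c$ maps $\mathcal B^k$ into $S^k$. The composition rule holds with the left factor in $\mathcal B^k$, since it applies in each of the two classes. Define

$$r_0=c(p-p_c)\#g,\qquad m_0=\frac1{1-e^{-z}}-\frac1z,\qquad r_{j+1}=r_j-p_c\#m_j,$$

with $m_j=r_j/p_c$ for $j=1,2$. Since $p_cm_0=c(z-1+e^{-z})/z$, we get $r_1\in\mathcal B^{-1}$. Then $r_2\in\mathcal B^{-2}$ and $r_3\in\mathcal B^{-3}\subset S^{-1}$.

With $M=\operatorname{Op}(m_0+m_1+m_2)$ and $R=\operatorname{Op}(r_3)$, we have $J^{-1}(G+M/c)=I-R/c$. For large $c$ it follows that

$$J-G=c^{-1}(M+GR)(I-R/c)^{-1}.$$

It remains to bound $\operatorname{Op}(m_0)$ and its time derivatives. Both $m_0-1+\frac12e^{-z}$ and the time derivatives of $m_0$ obey symbol bounds with weight $\min(|z|,1/|z|)$. This weight is summable over dyadic scales, uniformly in $c$. Also $\operatorname{Op}(e^{-z})=(1-1/c)K$ is bounded. This proves the estimates for $J$, and $G^c=J+(J-I)/(c-1)$ gives (i).

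*Step 3: the splitting.* Let $\chi$ be a smooth cut-off to $|\xi|\lesssim\Lambda$. Then

$$\dot G_s=\operatorname{Op}(\dot g_s\chi)(1-L_t)\,G_t+\operatorname{Op}(\dot g_s(1-\chi)).$$

The factor in front of $G_t$ has symbol in $\Lambda^\eta S^{-\eta}$, and the last term has symbol in $\Lambda^{-1}S^{-1}$. Passing to measures gives (ii). ∎

### A.3 Frozen operators

Define

$$Q_t=(I+(\Phi_t-1)G_t)^{-1},\qquad H_t=Q_t(\Phi_t-1),$$

and define $Q^c_t,H^c_t$ in the same way from $\Phi^c_t,G^c_t$.

**Lemma A.3.** *These operators exist, and*

$$Q,Q^c\in[1],\qquad H\in[|\lambda|^{\beta^*}],\qquad H^c\in[\min(c,|\lambda|^{\beta^*})],$$

$$Q^c-Q\in[m_c],\qquad H^c_t\dot G^c_s-H_t\dot G_s\in[m_c|\lambda|^\eta].$$

*The bounds on $Q$ and $H$ persist if $\Phi$ is replaced by $\Phi+k$ with a constant $k>0$.*

*Proof.* We have $I+(\Phi^c-1)G^c=c(I-\hat\psi^cK)J$, and hence

$$Q^c=I-c^{-1}(\Phi^c-1)K\sum_{n\ge0}(\hat\psi^cK)^n.$$

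For a measure $\zeta$, put $\zeta_n=(|\hat\psi^c|K)^n|\zeta|$. Then $\|(1-|\hat\psi^c|)K\zeta_n\|=\|\zeta_n\|-\|\zeta_{n+1}\|$. The sum telescopes, so by (W2),

$$\|Q^c\|\le1+\sup_y\frac{|\Phi^c-1|}{c(1-|\hat\psi^c|)}\le C.$$

For $Q$, fix $\lambda$ and apply the same computation with $1-\Phi/c$ in place of $\hat\psi^c$. Let $c\to\infty$ and use Lemma A.2. This gives $\|Q\|\le1+\sup|\Phi-1|/\operatorname{Re}\Phi$, which is bounded because $|\arg\Phi|\le\beta^*\pi/2$. The same argument works for $\Phi+k$.

Set $\Pi=\Phi GQ=I-Q+GQ$. Then $Q'=-Q(\Phi'/\Phi)\Pi$, and one more differentiation gives $Q\in[1]$. The same holds for $Q^c$ by (W2). The bounds on $H$ and $H^c$ follow.

The resolvent identity and the relation $\Phi(I-GH)=H+I-GH$ give

$$Q^c-Q=H^c(G-G^c)Q-Q^c\Delta\Pi,$$

$$H^c-H=H^c(G-G^c)H+Q^c\Delta(H+I-GH).$$

Both $H^c(G-G^c)$ and $Q^c\Delta$ lie in $[m_c]$, and so does $H^c_t(\dot G^c_s-\dot G_s)$. It therefore suffices to show that $H_t\dot G_s\in[|\lambda|^\eta]$.

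Since $HG=I-Q$, Lemma A.2(ii) gives $H_t\dot G_s=(I-Q_t)A+H_tA'$. Differentiate in $\lambda$ and then choose $\Lambda=|\lambda|$. ∎

### A.4 A Volterra equation

**Lemma A.4.** *Let $(P,N)$ be exponentially bounded and satisfy (3.2). Put $v_t=\mu-P_t+N_t$, and suppose that for some measure $\sigma$,*

$$N_t=\sigma+G_tv_t-\int_0^t\dot G_sv_s\,ds.\tag{A.1}$$

*Then, for almost every $t$,*

$$v_t=\mathcal L^{-1}[Q_t/\lambda](t)\,\mu-\mathcal L^{-1}[H_t/\lambda](t)\,\sigma+\int_0^t\big(\mathcal K(t,s)v_s+\mathcal M(t,s)N_s\big)ds,\tag{A.2}$$

*where*

$$\mathcal K(t,s)=\mathcal L^{-1}\big[H_t(G_t-G_s+\dot G_s/\lambda)\big](t-s),$$

$$\mathcal M(t,s)=\mathcal L^{-1}\big[Q_t(\Phi_t-\Phi_s+\dot\Phi_s/\lambda)\big](t-s).$$

*Both kernels are $O((t-s)^{-\alpha})$. The same statement holds with a superscript $c$ on all operators.*

*Proof.* By (W3), $\dot\Phi$ and $\dot\Phi^c$ lie in $[|\lambda|^\alpha]$. The kernel bounds follow from Lemmas A.1 and A.3.

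Fix $r>0$. Equations (3.2) and (A.1) can be written as

$$\hat v=\frac\mu\lambda-(\Phi_r-1)\hat N+\int_0^\infty e^{-\lambda s}\Big(\Phi_r-\Phi_s+\frac{\dot\Phi_s}\lambda\Big)N_s\,ds,$$

$$\hat N=\frac\sigma\lambda+G_r\hat v-\int_0^\infty e^{-\lambda s}\Big(G_r-G_s+\frac{\dot G_s}\lambda\Big)v_s\,ds .$$

Eliminating $\hat N$ gives

$$\hat v=\frac{Q_r\mu-H_r\sigma}\lambda+\int_0^\infty e^{-\lambda s}\big(F_1(s)+F_2(s)\big)ds,$$

where, for bounded $s$,

$$F_1=H_r(G_r-G_s)v_s+Q_r(\Phi_r-\Phi_s)N_s\in[\,|r-s||\lambda|^\alpha],$$

$$F_2=\lambda^{-1}(H_r\dot G_sv_s+Q_r\dot\Phi_sN_s)\in[|\lambda|^{\alpha-1}].$$

Divide by $\lambda$ and invert. This yields a formula for $\int_0^tv_s\,ds$, which we differentiate from the right at $t=r$. Every term is the primitive of a function continuous for $t>0$, except

$$\int_0^t\mathcal L^{-1}[F_1(s)/\lambda](t-s)\,ds.$$

In its difference quotient with step $h$, the range $r<s<r+h$ contributes $O(h^{1-\alpha})$. On $s<r$ the integrand is dominated by $C(r-s)^{-\alpha}$. Hence the right derivative of $\int_0^tv_s\,ds$ at each $r$ equals the right side of (A.2). ∎

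### A.5 Proof of Theorem 3.1

*Step 1: uniqueness.* The first equation in (3.1) says that $\partial_tv=(1-L_t^*)\partial_tN$. By boundedness in total variation, it extends to test functions that are Schwartz in space. Testing with $G_t\phi$, and conversely with $(1-L_t)\phi$, shows that it is equivalent to (A.1) with $\sigma=0$.

The difference of two solutions thus satisfies (A.1) and (A.2) with $\mu=\sigma=0$. This gives

$$\|v_t\|\le C\int_0^t(t-s)^{-\alpha}\|v_s\|\,ds.$$

Iteration yields $v=0$, and then $N=P=0$. The argument also applies with $\Phi+k$ in place of $\Phi$.

*Step 2: the walk satisfies the same kind of system.* Put

$$N^c_t(B)=c^{-1}\sum_k\mathbb P(x_k\in B,\ t_k\le t),\qquad U^c=dN^c,\qquad v^c=\mu-P^c+N^c.$$

By (W2), $\mathbb Ee^{-t_k/2}\le(1-\kappa/c)^k$, so $\|N^c_t\|\le Ce^{t/2}$. Since jump times have densities, $P^c$ and $N^c$ are norm continuous on $[0,\infty)$. Conditioning on the last arrival gives

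$$P^c_t(dy)=\int_{[0,t]}c\,\bar\psi^c(t-s|y,s)\,U^c(dy,ds),\tag{A.3}$$

which implies (3.2) with $\Phi^c$.

The expected departures up to time $t$ are $cN^c_t-P^c_t$, and each departure produces an arrival through the jump kernel. Hence

$$c\,dN^c=\mu\otimes\delta_0+K_t(c\,dN^c-dP^c).$$

Substitute for $P^c$ and apply $J_t$. This gives $dN^c=\sigma^c\otimes\delta_0+G^c_t\,dv^c$ with $\sigma^c=(I-G^c_0)\mu/c$. Integration by parts gives (A.1) with $G^c$ and $\sigma^c$. So (A.2) holds for the walk, with the operators carrying the superscript $c$.

*Step 3: consistency.* We now replace these operators by their limits, and $\sigma^c$ by zero. In (A.1) the error is $O(1/c)$ by Lemma A.2. In the first two terms of (A.2) it is $O(\varepsilon_ct^{-\beta^*})$ by Lemmas A.1 and A.3. The same lemmas give

$$\|\mathcal K^c(t,s)-\mathcal K(t,s)\|\le C\varepsilon_c(t-s)^{-\alpha}.$$

Since $v^c$ is bounded, this term contributes $O(\varepsilon_c)$.

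For the remaining term, define

$$\mathcal I(t,s)=\mathcal L^{-1}[\lambda^{-1}Q_t(\Phi_t-\Phi_s)](t-s),$$

and define $\mathcal I^c$ likewise. Then $\partial_s\mathcal I=-\mathcal M$ and $\|\mathcal I\|\le C(t-s)^{1-\alpha}$, and the same holds with the superscript. By Fubini's theorem,

$$\int_0^t(\mathcal M^c-\mathcal M)(t,s)N^c_s\,ds=\iint_{s<t}(\mathcal I^c-\mathcal I)(t,s)\,\delta_y\;U^c(dy,ds).\tag{A.4}$$

For fixed $y$ and $r\in[s,t]$, (W3) and Lemma A.3 give

$$(Q^c_t\dot\Phi^c_r-Q_t\dot\Phi_r)\delta_y=\big((Q^c_t-Q_t)\dot\Phi_r+Q^c_t\,\partial_r(\Delta_r\Phi_r)\big)\delta_y\in\big[\varepsilon_c|\lambda|^{\alpha+\beta(y,r)}\big].$$

Divide by $\lambda$, apply Lemma A.1, and integrate over $r$. Since $|\beta(y,r)-\beta(y,s)|\le C(t-s)$, we obtain

$$\|(\mathcal I^c-\mathcal I)(t,s)\delta_y\|\le C\varepsilon_c(t-s)^{1-\alpha-\beta(y,s)}.$$

The left side is also bounded by a constant. Using $\varepsilon_c\ge1/c$ and (W1),

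$$\|(\mathcal I^c-\mathcal I)(t,s)\delta_y\|\le C\varepsilon_c\min\big(c,(t-s)^{-\beta(y,s)}\big)\le C\varepsilon_c\,c\,\bar\psi^c(t-s|y,s).$$

The measure (A.3) has total mass one. Hence (A.4) has norm at most $C\varepsilon_c$.

*Step 4: convergence.* Take two scales $c,c'$, and put $u(t)=\|v^c_t-v^{c'}_t\|$ and $\varepsilon=\varepsilon_c+\varepsilon_{c'}$. Step 3 gives

$$\|N^c_t-N^{c'}_t\|\le C\Big(\varepsilon+u(t)+\int_0^tu(s)\,ds\Big),$$

$$u(t)\le C\varepsilon t^{-\beta^*}+C\int_0^t(t-s)^{-\alpha}u(s)\,ds.$$

Iteration gives $u(t)\le C\varepsilon t^{-\beta^*}$, for every $t\in(0,T]$ by continuity. So $(P^c_t,N^c_t)$ converges in norm to a pair $(P_t,N_t)$ that is continuous for $t>0$, and (3.3) holds. Dominated convergence gives (3.2), and (A.1) with $\sigma=0$. The pair is therefore a solution.

By (A.1), $N_t$ is absolutely continuous. By (3.2) and continuity, so is $P_t$ for every $t>0$. That $P_t$ is the law of $X_t$ follows from Theorem 2.2, whose proof does not use this fact. ∎

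If $a,b,\beta$ do not depend on time, then $\mathcal K$ and $\mathcal M$ vanish. Lemma A.1 then gives the global bound

$$\|P^c_t-P_t\|\le C\varepsilon_ce^{t/2}(1+t^{-\beta^*}),\qquad t>0.\tag{A.5}$$

### A.6 Proof of Theorem 2.2

*Uniqueness.* Let $(Y,Z)$ be a solution with any initial law. For $k>0$, put

$$U_k=\int_0^\infty e^{-ku}\,\mathbb P((Y_u,Z_u)\in\cdot)\,du.$$

Then $\int(kf-\mathcal Af)\,dU_k=\mathbb Ef(Y_0,Z_0)$. Let $N_t=U_k(\cdot\times[0,t])$, and let $P_t$ be $kN_t$ plus the integral in (3.1) formed with $U_k$. Integration by parts in $w$ gives

$$\partial_tP=L_t^*U_k+\operatorname{Law}(Y_0,Z_0).$$

Testing with functions of $t$ alone shows that $\|P_t\|\le1$ for almost every $t$. Also (3.2) holds with $\Phi+k$.

By Step 1 of A.5, the initial law determines $U_k$ for every $k$. It therefore determines the one-dimensional distributions, and hence the law of $(Y,Z)$ [17, Theorem 4.4.2].

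*Tightness.* Let $(Y^c,Z^c)$ be the chain $(x_k,t_k)$ run with a Poisson clock of rate $c$. Its generator is

$$\mathcal A^cf(x,s)=\int c(K_{s+w}-I)f(\cdot,s+w)(x)\,\psi^c(w|x,s)\,dw+c\int[f(x,s+w)-f(x,s)]\,\psi^c(w|x,s)\,dw.$$

The first term tends uniformly to $L_sf$, by Taylor's formula and (W1). For the second, write $f(x,s)=\int e^{-\lambda s}\tilde f(x,\lambda)\,d\omega$ with $\lambda=1+i\omega$ and $\tilde f$ rapidly decreasing. The term equals $-\int e^{-\lambda s}\Phi^c_s\tilde f\,d\omega$, which converges uniformly by (W3). Thus $\mathcal A^cf\to\mathcal Af$ uniformly.

By (W1), $\kappa\min(c,\lambda^\beta)\le\Phi^c\le C\lambda^\beta$ for real $\lambda>0$. Consequently

$$\mathbb Ee^{-\lambda Z^c_u}\ge e^{-Cu\lambda^{\beta_*}}\quad(\lambda\le1),\qquad \mathbb Ee^{-\lambda(Z^c_{u+h}-Z^c_u)}\le e^{-\kappa h\min(c,\lambda^{\beta_*})}\quad(\lambda\ge1).$$

The first bound, together with the bounded drift and variance of $Y^c$, gives compact containment. Tightness follows from [17, Theorems 3.9.1 and 3.9.4]. In any limit point, $Y$ is continuous because the jumps vanish. The second bound shows that $Z$ is strictly increasing and unbounded.

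*Identification.* Fix $f$, vanishing for $s\ge T-1$. Let $\beta_n$ be the mollification of $\beta$ in $x$, with corresponding operator $\mathcal A_n$. Then $\mathcal A_nf$ is bounded and continuous, and

$$|\mathcal A_nf-\mathcal Af|\le C\omega_n(x)\mathbf 1_{s<T},\qquad \omega_n(x)=\sup_{s\le T}|\beta_n(x,s)-\beta(x,s)|.$$

As these functions are uniformly Lipschitz in $s$, we have $\omega_n\to0$ almost everywhere.

The expected spatial occupation measure of $(Y^c,Z^c)$ on $\{s<T\}$ is at most $N^c_T$, which converges in norm to $N_T$. By Fatou's lemma, that of any limit point is at most $N_T$. Replacing $\mathcal A$ by $\mathcal A_n$ in the martingale identity thus costs at most $C\int\omega_n\,dN_T+o(1)$ as $c\to\infty$, both for the chain and for its limit. The integral tends to zero because $N_T$ has a density. So every limit point solves the martingale problem.

*Time change.* We conclude as in [1, 18]. We have $X^c_t=Y^c(E^c(t)-)$, where $E^c$ is the inverse of $Z^c$. In a Skorokhod representation, $Y^c\to Y$ locally uniformly. Also $E^c\to E$ locally uniformly, because $Z$ is strictly increasing and unbounded. Hence $X^c\to X$. ∎

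### A.7 Calculations for Example 2.1

*Mittag-Leffler law.* Put $\zeta=\lambda^\beta/c$. Then

$$\hat\psi^c=\frac1{1+\zeta},\qquad \Delta=-\frac\zeta{1+\zeta},\qquad \dot\Delta=-\frac{\dot\beta\,\zeta\log\lambda}{(1+\zeta)^2}.$$

Since $|1+\zeta|\ge1+\kappa|\zeta|$, (W2) and (W3) hold with $\varepsilon_c=1/c$. Condition (W1) follows from the bounds [19]

$$\frac1{1+\Gamma(1-\beta)x}\le E_\beta(-x)\le\frac1{1+x/\Gamma(1+\beta)}.$$

*Pareto law.* Condition (W1) is immediate. Put $z=\tau\lambda$. Then $\hat\psi^c=g(z)$, where

$$1-g(z)=\Gamma(1-\beta)z^\beta(1+\Delta),\qquad 1+\Delta=\frac1{\Gamma(1-\beta)}\int_0^\infty e^{-y}(z+y)^{-\beta}dy .$$

In the sector $|\arg z|\le3\pi/4$, we have $g=O(1/|z|)$ and $1+\Delta=O(|z|^{-\beta})$ at infinity. At zero,

$$\Delta=-\frac{z^{1-\beta}}{\Gamma(2-\beta)}+O(|z|).\tag{A.6}$$

Cauchy's estimates give the corresponding bounds on derivatives.

For $\operatorname{Re}z\ge0$ near zero, the expansion gives $1-|g|\ge\kappa|z|^\beta$. Away from zero, $|g|\le1-\kappa$ by compactness and decay. This proves (W2).

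With $\rho=\min(\beta^*,1-\beta^*)$,

$$\min(1,|z|^{1-\beta})\le|z|^\rho\le Cc^{-\gamma}|\lambda|^{\beta^*}.$$

This proves (W3) when $\beta$ does not depend on time. Otherwise $\dot\tau/\tau=O(\log c)$, and differentiating the formula for $\Delta$ gives

$$\dot\Delta\in[\min(1,|z|^{1-\beta})\log c].$$

This weight is at most $Cc^{-\gamma}|\lambda|^{\beta^*}\log c$. It is also at most $C\log(e+|\lambda|)$, because $\log c\le C\log(|\lambda|/|z|)$. So (W3) holds with $\varepsilon_c=c^{-\gamma}\log c$.

### A.8 The cut-off Pareto law

Here $\beta=\beta(x)$, and the waiting time is $\tau$ plus a Pareto variable. Add to it an independent exponential variable of mean $\tau c^{-3}$.

The density has variation $2\beta/\tau$, so this changes each waiting time law by $O(c^{-3})$ in total variation. The expected number of arrivals by time $t$ is $O(ce^{t/2})$. Hence the two walks can be coupled to agree on $[0,t]$ except with probability $O(c^{-2}e^{t/2})$, and it suffices to treat the modified walk.

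Its transform is $\hat\psi^c=e^{-z}g(z)\chi(z)$ with $\chi=(1+c^{-3}z)^{-1}$. Condition (W1) holds, and $|\hat\psi^c|\le|g|$ gives the first part of (W2). For $|z|\le1$, the estimates of A.7 persist, and

$$\Delta=-\frac{\beta z^{1-\beta}}{\Gamma(2-\beta)}(1+o(1))\qquad(z\to0,\ c\to\infty).\tag{A.7}$$

For $|z|\ge1$, we have $|\partial_z^j\hat\psi^c|\le C|\chi|/|z|$ for $j\le2$. This gives the required bounds on $\Phi^c$ and its first derivative. For the second derivative,

$$|\partial_\lambda^2\Phi^c|\le\frac{Cc}{|\lambda|}\min\Big(\tau,\frac{c^3}{|\lambda|}\Big)\le C|\lambda|^{-1-\theta},$$

where $\theta>0$ is chosen so that $(1-\theta)/\beta^*-3\theta\ge1$.

Thus (W2) and (W3) hold if, in the definition of $[m]$, the factor $|\lambda|^{-2}$ is enlarged to $|\lambda|^{-2}+c^{-1}|\lambda|^{-1-\theta}$. The enlarged classes are still multiplicative, so Lemma A.3 holds for them.

Choose $\eta<\theta$, and increase $\alpha<1$ so that $\alpha\ge1-\theta+\eta$. Since $m_c\le1$ and $\varepsilon_c\ge1/c$, we recover in the original sense

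$$H^c\in[|\lambda|^\alpha],\qquad H^c_t\dot G^c_s-H_t\dot G_s\in[\varepsilon_c|\lambda|^\alpha].$$

As $\mathcal M=\mathcal M^c=0$, these are the only second derivative bounds on the walk's operators used in A.4 and A.5. The proofs therefore apply.

### A.9 Proof of Theorem 4.1

(i) The law $P_t$ has no atoms, whereas $P^c_t(\{x_0\})\ge\bar\psi^c(t|x_0,0)$. Apply (W1).

(ii) The upper bound follows from (A.5). If $\beta^*\le1/2$, the lower bound follows from (i). So let $\beta^*>1/2$, in which case $\gamma<1$.

Evaluate all transforms at $\lambda=1$, where $\Phi\equiv1$. Equations (3.2) and (A.1) give $\hat P=G\mu$ and

$$\hat P^c=(1+\Delta)\hat N^c,\qquad \hat N^c=G(\mu-\Delta\hat N^c)+O(1/c).$$

Put $\zeta_c=-\Delta\,G\mu$. Since $|\Delta|\le Cc^{-\gamma}$,

$$\mathcal E(c)\ge\|\hat P^c-\hat P\|\ge\|(I-G)\zeta_c\|-C(c^{-1}+c^{-2\gamma}).\tag{A.8}$$

By (A.6) and (A.7), $-\Delta(y)$ is asymptotic to $c^{1-1/\beta(y)}$ times a positive continuous function of $\beta(y)$, uniformly in $y$. By ellipticity, $G$ maps every nonzero positive measure to one equivalent to Lebesgue measure.

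Suppose first that $S=\{\beta=\beta^*\}$ has positive measure. Then $c^\gamma\zeta_c$ converges in norm to a positive multiple of $\zeta=\mathbf 1_SG\mu$. If $G\zeta=\zeta$, then $S$ has full measure, so $G\zeta=G\mu$. Applying $1-L^*$ gives $\zeta=\delta_{x_0}$, which is impossible because $\zeta$ has a density. Hence $(I-G)\zeta\ne0$, and (A.8) gives $\mathcal E(c)\ge\kappa c^{-\gamma}$.

Now suppose that $a=I$, $b=0$ and $\beta^*=\operatorname{ess\,sup}\beta$. Then $\|\zeta_c\|=c^{-\gamma+o(1)}$. The measure $G\mu$ has exponential tails, so a ball $B$ of radius $R=C\log c$ carries three quarters of the mass of $\zeta_c$.

The kernel $G^n$ is Brownian motion run for a Gamma$(n)$ time. Hence $\sup_yG^n(y,B)\le CRn^{-1/2}\le1/4$ for some $n=O(\log^2c)$. It follows that

$$n\|(I-G)\zeta_c\|\ge\|(I-G^n)\zeta_c\|\ge\tfrac12\|\zeta_c\|,$$

and (A.8) gives $\mathcal E(c)\ge c^{-\gamma+o(1)}$. ∎
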